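\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Multi-Horndeski Gravity and the $D\rightarrow4$ Limit\\[4pt]
of Lovelock Black Holes}

\vspace{30pt}

\underline{ABSTRACT}
\end{center}

The Kaluza-Klein $D\rightarrow4$ limit of Gauss-Bonnet gravity is a Horndeski
theory that contains the $D\rightarrow4$ limit of the higher-dimensional black
holes. At higher Lovelock orders this property has been established only for
planar horizons. We show that it holds at all orders for spherical and
hyperbolic horizons too, provided that the scalar depends on the horizon
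coordinates. For spherical horizons the internal radius vanishes on the
equator. We remove this defect by extending the limiting action to an $O(3)$
triplet of scalars, keeping the field equations second order. On every
spherically symmetric metric, a hedgehog then solves the scalar equations
identically, and the metric equations become the $D\rightarrow4$ limit of the
Lovelock equations. The black holes have finite entropy, and infinite towers of
couplings give asymptotically flat black holes of bounded curvature with the
mass as an integration constant. The agreement persists for linear
perturbations: for all multipoles $\ell\geq2$ the scalars carry no independent
modes, and the two graviton polarizations obey exactly the $D\rightarrow4$ limit
of the Lovelock master equations. For non-negative couplings, large
asymptotically flat black holes have no growing modes in these multipoles
outside the horizon.

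\thispagestyle{empty}
\pagebreak

\section{Introduction}

The general metric theory with second-order field equations is Lovelock gravity
\cite{Lovelock},
\be
S_D=\frac{1}{16\pi G_D}\int d^Dx\sqrt{-g}\,
\Big[R-2\Lambda+\sum_{m\geq2}\alpha_mL_m\Big]\,,
\ee
where $L_m$ is the Euler density of order $m$ in the curvature and $L_2={\rm GB}$
is the Gauss-Bonnet term. The sum has no effect on the field equations in $D=4$.
However, if one first imposes spherical symmetry, then sets
\be\label{scaling}
\alpha_m=\frac{c_m}{(2m-4)!\,(D-4)}
\ee
and sends $D\rightarrow4$, every order leaves a finite remainder
\cite{GL,Casalino,KZ0,Colleaux}. We call this operation the naive limit. It turns
the static Lovelock black holes \cite{Wheeler} into
\begin{gather}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{2,k}^2\,,\qquad f=k-r^2\psi\,,\qquad
W(\psi)=\frac{2M}{r^3}\,,\label{bh}\\
W(\psi)=-\frac{\Lambda}{3}+\psi+\sum_{m\geq2}c_m\psi^m\,,\label{W}
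\end{gather}
where $k=1,0,-1$ is the curvature of $d\Omega^2_{2,k}$ and $G_4=1$. The naive
limit is also finite for linear perturbations of these metrics, whose spectra and
stability have been studied in this way \cite{KZin,KZ}. It does not define a
covariant four-dimensional theory \cite{GST}.

L\"u and Pang \cite{LP}, and independently Kobayashi \cite{Kobayashi}, obtained
such a theory by reducing on a maximally symmetric space of dimension $D-4$ before
taking the limit. The size $e^\phi$ of that space survives as a Horndeski scalar.
A conformal regularization gives the same action as a flat internal space
\cite{FCCM,HKMP}. At Gauss-Bonnet order, \eqref{bh} is a solution for each $k$,
with a scalar $\phi(r)$ \cite{LP}.

This correspondence is known to fail in two ways. The first concerns higher
orders. Alka\c{c}, \"Ozen and S\"uer \cite{AOS} found that at cubic order, with a
flat internal space and $\phi=\phi(r)$, only the planar black hole survives.
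Fernandes \cite{Fernandes} obtained planar black holes at all orders, including
regular ones. He left spherical horizons as an open problem, and suggested that
the regularization of \cite{LP} might help. The second concerns perturbations.
Already at Gauss-Bonnet order, the spherical black hole with a radial scalar has
an angular gradient instability \cite{Tsujikawa}, whereas the naive limit has no
such instability at small coupling \cite{KZ}.

Other approaches change the setting. One can give up general covariance
\cite{AGM}. One can use actions that are non-polynomial in the curvature and have
second-order equations on spherically symmetric metrics but not in general
\cite{BCHM,BC}. Vector-tensor regularizations have their own hairy black holes
\cite{CFH,FernandesRot}. For a single static radial Horndeski scalar, regular black
holes are excluded under analyticity and non-degeneracy assumptions \cite{DT}.

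In this paper we remove both failures within covariant scalar-tensor theories
with second-order equations. The starting point is the decomposition
\be\label{join}
d\Omega_{D-2}^2=d\theta^2+\sin^2\theta\,d\varphi^2+\cos^2\theta\,d\Omega_{D-4}^2\,,
\ee
familiar from the Myers-Perry metric \cite{MP}. It shows that the spherical
$D$-dimensional black hole lies inside the Kaluza-Klein ansatz, with
$e^\phi=r\cos\theta$. We derive three results.
\begin{enumerate}
\item The Kaluza-Klein limit of Lovelock gravity admits \eqref{bh} at all orders
and for each $k$, given a suitable internal curvature. For $k=1$ the field $e^\phi$
vanishes on the equator.
\item The limiting action has an $O(3)$-invariant extension to three scalars. With
a hedgehog profile, which is smooth and non-zero for $r>0$, it reproduces the naive
limit on all spherically symmetric metrics, static or not.
\item Around the asymptotically flat black holes, the complete linearized equations
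of this theory for $\ell\geq2$ are those of the naive limit.
\end{enumerate}

\section{Limits of Lovelock gravity in $D=4$}

We first fix a notation for Lovelock contractions. For tensors $X_1,\dots,X_s$,
each with equally many upper and lower indices, let
\be
\br{X_1\cdots X_s}=\delta^{\mu_1\cdots\mu_l}_{\nu_1\cdots\nu_l}\,
(X_1\otimes\cdots\otimes X_s)^{\nu_1\cdots\nu_l}_{\mu_1\cdots\mu_l}\,,
\ee
where $\delta$ is the determinant of Kronecker deltas. Factors commute inside the
bracket, and we extend it linearly to sums of tensors of different rank, including
scalars. With $\sR=\frac12R^{\mu\nu}{}_{\rho\sigma}$ one has $L_m=\br{\sR^m}$ and
\cite{Lovelock}
\be\label{lovvar}
\delta\big(\sqrt{-g}\,L_m\big)\simeq-\tfrac12\sqrt{-g}\,\br{\sR^m\tau}\,,\qquad
\tau^\mu{}_\nu=\delta g^{\mu\rho}g_{\rho\nu}\,,
\ee
where $\simeq$ means equality up to a total derivative.

Let $e$ project on an $n$-dimensional subspace, and let each index of $X$ lie either
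in this subspace or orthogonal to it. Then $\br{e^jX}$ vanishes unless $X$ has the
same number $b$ of upper and of lower indices in the subspace. In that case, counting
the unused index values gives
\be\label{proj}
\br{e^jX}=(n-b)_j\,\br{X}\,,\qquad (x)_j\equiv x(x-1)\cdots(x-j+1)\,.
\ee

The reduction ansatz of \cite{LP} is
\be\label{kk}
ds_D^2=ds_p^2+\Phi^2d\Sigma^2_{n,\lambda}\,,\qquad n=D-p\,,\qquad\Phi=e^\phi\,,
\ee
where the internal space has constant curvature $\lambda$. With $e$ the internal
projector, the curvature of this warped product is
\be
\sR_D=\sR-\frac{2\nabla\nabla\Phi}{\Phi}\,e+\frac{\lambda-(\nabla\Phi)^2}{\Phi^2}\,e^2\,.
\ee
By \eqref{proj}, $e^j$ is replaced by $(n)_j$ in $\br{\sR_D^m}$. The volume element
supplies a factor $\Phi^n$, and $(n)_j\Phi^{n-j}=\partial_\Phi^j\Phi^n$. The reduced
Lagrangian is therefore
\be\label{reduced}
\Phi^n\br{\sR_D^m}=\Big\langle\Big(\sR-2\nabla\nabla\Phi\,\partial_\Phi
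+\big(\lambda-(\nabla\Phi)^2\big)\partial_\Phi^2\Big)^m\Big\rangle\,\Phi^n\,.
\ee
That such reductions give Galileons is known from \cite{VV}. Treating $n$ as a real
parameter is also standard for smooth metric measure spaces \cite{Case}.

The form \eqref{reduced} extends to $N$ scalars $\Phi^I$. For a constant symmetric
matrix $\lambda^{IJ}$, define
\be\label{cR}
\cR=\sR-2\nabla\nabla\Phi^I\partial_I+S^{IJ}\partial_I\partial_J\,,\qquad
S^{IJ}=\lambda^{IJ}-\nabla\Phi^I\cdot\nabla\Phi^J\,.
\ee
Here and below, the derivatives $\partial_I=\partial/\partial\Phi^I$ act \emph{only}
on the function to the right of the bracket. We claim that for any smooth $F(\Phi)$,
in any dimension $p$ and wherever $\Phi\neq0$,
\be\label{var}
\delta\Big(\sqrt{-g}\,\br{\cR^m}F\Big)\simeq\sqrt{-g}\,
\Big(-\tfrac12\br{\cR^m\tau}F+\delta\Phi^I\br{\cR^m}\partial_IF\Big)\,.
\ee
In particular, all the field equations are of second order.

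To prove \eqref{var}, first take $F=\chi^n$ with $\chi=a_I\Phi^I$ and integer
$n\geq0$. By \eqref{reduced}, $\br{\cR^m}F$ is the reduction of $L_m$ with warp factor
$\chi$ and internal curvature $\lambda^{IJ}a_Ia_J$. The $D$-dimensional variation is
$\tau_D=\tau-2(\delta\chi/\chi)\,e$, and \eqref{lovvar} becomes \eqref{var}. For
general $F$, the true and the claimed Euler-Lagrange expressions at a point $x$ are
both linear in finitely many derivatives of $F$ at $\Phi(x)$. It thus suffices to
check polynomials. These are spanned by the powers $(a_I\Phi^I)^n$ with
$a_I\Phi^I(x)\neq0$, which completes the proof.

We now set $p=4$. For $m\geq2$ the term with $F=1$ is a total derivative or zero.
The procedure of \cite{LP} subtracts it, divides by $n$ and sends $n\rightarrow0$.
In \eqref{reduced} this replaces $\Phi^n$ by $\log\Phi$. Applying the same steps to
$F=|\Phi|^n$, with $|\Phi|^2=\delta_{IJ}\Phi^I\Phi^J$, we obtain
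\be\label{action}
S_4=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R-2\Lambda
+\sum_{m\geq2}\frac{c_m}{(2m-4)!}\,\br{\cR^m}\log|\Phi|\Big]\,.
\ee
With minimally coupled matter, the field equations are
$\cE_{\mu\nu}=8\pi T_{\mu\nu}$ and $\cE_I=0$, where
\begin{align}
\cE^\mu{}_\nu\tau^\nu{}_\mu&=(G^\mu{}_\nu+\Lambda\delta^\mu_\nu)\tau^\nu{}_\mu
-\frac12\sum_{m\geq2}\frac{c_m}{(2m-4)!}\br{\cR^m\tau}\log|\Phi|\,,\label{eomg}\\
\cE_I&=\sum_{m\geq2}\frac{c_m}{(2m-4)!}\br{\cR^m}\partial_I\log|\Phi|\,.\label{eoms}
\end{align}
We use two cases. For $N=1$ and $\lambda^{11}=\lambda$, \eqref{action} is the
Kaluza-Klein limit of Lovelock gravity at all orders. For $N=3$ and
$\lambda^{IJ}=\delta^{IJ}$, it is an $O(3)$-invariant multi-Horndeski theory.

As an example, with subscripts on $F$ denoting derivatives and
$\Phi^I_{\mu\nu}=\nabla_\mu\nabla_\nu\Phi^I$,
\begin{align}
\br{\cR^2}F={}&F\,{\rm GB}+8F_IG^{\mu\nu}\Phi^I_{\mu\nu}
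+F_{IJ}\big(4\Box\Phi^I\Box\Phi^J-4\Phi^I_{\mu\nu}\Phi^{J\mu\nu}+2RS^{IJ}\big)\nonumber\\
&-4F_{IJK}S^{IJ}\Box\Phi^K+F_{IJKL}S^{IJ}S^{KL}\,.
\end{align}
For $N=1$ and $F=\phi$, integration by parts gives the Lagrangian of \cite{LP},
\begin{align}
\br{\cR^2}\log\Phi\simeq{}&\phi\,{\rm GB}+4G^{\mu\nu}\partial_\mu\phi\partial_\nu\phi
-4(\partial\phi)^2\Box\phi+2\big((\partial\phi)^2\big)^2\nonumber\\
&-2\lambda e^{-2\phi}\big(R+6(\partial\phi)^2+3\lambda e^{-2\phi}\big)\,.
\end{align}

The sum in \eqref{action} may be infinite. Let $\psi_*>0$ be the radius of convergence
of \eqref{W}, and let $\|S\|$ be the sum of the absolute eigenvalues of $S^{IJ}$. For a
unit vector $V$,
\be
\log|\Phi+sV|=\log|\Phi|+{\rm Re}\log(1+sz)
\ee
with a complex $z$ of modulus $1/|\Phi|$. The $j$-th derivative along $V$ is thus
bounded by $(j-1)!/|\Phi|^j$. Mixed derivatives obey the same bound, since a symmetric
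multilinear form on Euclidean space attains its norm on the diagonal \cite{Banach}.
A non-zero term of $\br{\cR^m}$ has $j\leq2m$ derivatives and at most four factors
other than $S^{IJ}\partial_I\partial_J$, and $(j-1)!/(2m-4)!\leq(2m)^3$. Hence, wherever
$\|S\|/|\Phi|^2\leq s$ with $s>0$, the $m$-th term is locally bounded by $|c_m|s^m$
times a polynomial in $m$. The same is true of its derivatives. The action and its
term-by-term variations therefore converge locally uniformly in the open domain
\be\label{domain}
\|S\|<\psi_*|\Phi|^2\,.
\ee

\section{Black hole solutions}

We consider the fields
\be\label{ansatz}
ds_4^2=g_{ab}(x)dx^adx^b+r(x)^2d\Omega_{2,k}^2\,,\qquad \Phi^I=r(x)\,Y^I\,,
\ee
with $g_{ab}$ and $r$ arbitrary. The $Y^I$ are functions on the space
$d\Omega^2_{2,k}=\Omega_{ij}dy^idy^j$ that obey, in terms of its own connection and
metric,
\be\label{Y}
\bar D_i\bar D_jY^I=-k\,\Omega_{ij}Y^I\,,\qquad
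\bar DY^I\cdot\bar DY^J+kY^IY^J=\lambda^{IJ}\,.
\ee
Solutions of \eqref{Y} are given below. We call the indices $i,j$ tangent and $a,b$
normal. We write $\gamma$ for the tangent projector, $\sR_2$ and $R_2$ for the curvature
and the Ricci scalar of $g_{ab}$, and
\be
K^a{}_b=-\frac{\nabla^a\nabla_br}{r}\,,\qquad \psi=\frac{k-(\nabla r)^2}{r^2}\,.
\ee
The warped-product connection and \eqref{Y} give
\be
\sR=\sR_2+2K\gamma+\psi\gamma^2\,,\qquad
\nabla\nabla\Phi^I=-(K+\psi\gamma)\Phi^I\,,\qquad S^{IJ}=\psi\,\Phi^I\Phi^J\,.
\ee
The three terms of \eqref{cR} therefore combine into
\be\label{R0}
\cR=\sR_2+2Kv+\psi v^2\,,\qquad v\equiv\gamma+\Phi^I\partial_I\,.
\ee
This has the form of the curvature of a higher-dimensional symmetric metric, with $v$
in place of the tangent projector. All our results follow from a rule for contracting
powers of $v$.

Let $X$ be a product with $b$ upper tangent indices and $s$ derivatives $\partial_I$,
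and put $q=b+s$. An $s$-th derivative of $|\Phi|^n$ is homogeneous of degree $n-s$, so
$\Phi^{I_1}\cdots\Phi^{I_i}\partial_{I_1}\cdots\partial_{I_i}$ multiplies it by
$(n-s)_i$. Equation \eqref{proj} and Vandermonde's identity give
\be
\br{v^jX}|\Phi|^n=\sum_i\binom ji(2-b)_{j-i}(n-s)_i\br{X}|\Phi|^n
=(n+2-q)_j\br{X}|\Phi|^n\,.
\ee
Differentiating at $n=0$, we find
\be\label{rule0}
\br{v^jX}\log|\Phi|=(2-q)_j\br{X}\log|\Phi|
+\delta_{s,0}\,\br{X}\,\frac{\partial}{\partial d}(d-q)_j\Big|_{d=2}\,.
\ee

In a term of order $m$ in \eqref{eomg} or \eqref{eoms}, the upper indices and the
derivatives $\partial_I$ number $2m+1$ in total. At most two of the indices can be
normal, so $q+j\geq2m-1\geq3$. If also $q\leq2$, then $(2-q)_j=0$, and \eqref{rule0}
becomes
\be\label{rule}
\br{v^jX}\log|\Phi|=
\begin{cases}
\displaystyle\lim_{d\rightarrow2}\frac{(d-q)_j}{d-2}\,\br{X}&\text{if }s=0\,,\\[8pt]
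0&\text{if }s>0\,,
\end{cases}
\qquad(q\leq2<q+j)\,.
\ee
In Lovelock gravity with $D=d+2$, the corresponding term is
$\br{\gamma^jX}=(d-q)_j\br X$. In view of \eqref{scaling}, the first line of
\eqref{rule} is exactly its naive limit.

Now insert \eqref{R0} into the field equations. In \eqref{eoms} every term has
$q=s=1$. In \eqref{eomg} every term has $s=0$ and $q\leq1$. We conclude that
\emph{for arbitrary $g_{ab}$ and $r$, the fields \eqref{ansatz} satisfy $\cE_I=0$
identically, and $\cE_{\mu\nu}$ equals the naive limit of the Lovelock tensor.} Every
solution of the naive limit with this symmetry, with or without matter, is thus a
solution of \eqref{action} wherever $\Phi\neq0$. For an infinite tower, the condition
\eqref{domain} reads simply $|\psi|<\psi_*$.

The equations are easily made explicit. After division by $(2m-4)!$, the limit in
\eqref{rule} for $q=0$ equals $2$ at $j=2m-1$ and $2(3-2m)$ at $j=2m$. For $q=1$ it
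equals $1$, $3-2m$ and $(3-2m)(2-2m)$ at $j=2m-2$, $2m-1$ and $2m$. Expanding $\cR^m$
and summing over $m$ gives
\begin{align}
\cE^a{}_b&=2W_\psi\big(K^a{}_b-\delta^a_b\tr K\big)-(3W-2\psi W_\psi)\delta^a_b\,,
\label{Eab}\\
\cE^i{}_j&=-\Big[3W+W_\psi\big(\tfrac12R_2+\tr K-3\psi\big)
+2W_{\psi\psi}\det(K-\psi)\Big]\delta^i_j\,.
\end{align}

Consider a vacuum region with $W_\psi\neq0$ and $(\nabla r)^2\neq0$. Write
$g_{ab}dx^adx^b=-e^{2u}fdt^2+dr^2/f$, where $u$ and $f$ may depend on $t$ and $r$. The
traceless part of \eqref{Eab} gives $\partial_tf=0=\partial_ru$, so $u$ can be absorbed
into $t$. With a prime denoting $d/dr$, we then have
\be\label{static}
K^a{}_b=\big(\psi+\tfrac12r\psi'\big)\delta^a_b\,,\qquad
R_2=2\psi+4r\psi'+r^2\psi''\,,
\ee
and
\be
\cE^a{}_b=-\frac{(r^3W)'}{r^2}\,\delta^a_b\,,\qquad
\cE^i{}_j=-\frac{(r^3W)''}{2r}\,\delta^i_j\,.
\ee
The general solution is \eqref{bh}. This is Birkhoff's theorem within the class
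\eqref{ansatz}.

\subsection{$N=1$}

For a single scalar, \eqref{Y} has the solutions
\be
\begin{array}{lll}
k=0:&e^\phi=r\,,&\lambda=0\,,\\[2pt]
k=-1:&e^\phi=r(\cosh\theta+\beta\sinh\theta\cos\varphi)\,,\quad&\lambda=\beta^2-1\,,\\[2pt]
k=1:&e^\phi=r|\cos\theta|\,,&\lambda=1\,,
\end{array}
\ee
where $(\theta,\varphi)$ are geodesic polar coordinates. The first is the known planar
solution \cite{AOS,Fernandes}.

The second has a smooth scalar on the whole hyperbolic plane when $|\beta|\leq1$,
although it does not descend to compact quotients. For $\beta=1$ the internal space is
flat. The hyperbolic black hole therefore exists in the very theory studied in
\cite{AOS}, once the assumption $\phi=\phi(r)$ is dropped.

The third corresponds to \eqref{join} and gives the spherical black hole at all orders.
The field $\Phi=r\cos\theta$ is smooth, also across the horizon, but it vanishes on the
equator, where the internal sphere shrinks to a point. It enters $\cE_{\mu\nu}$ and
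$\Phi\,\cE_\Phi$ only through $\nabla\nabla\Phi/\Phi$ and
$(\lambda-(\nabla\Phi)^2)/\Phi^2$, both of which extend smoothly through the equator.
Still, $\phi$ diverges there and selects an axis. The triplet has neither defect.

\subsection{$N=3$}

Let $k=1$, and let $Y^I$ be the unit position vector of $S^2\subset\mathbb R^3$. Then
\eqref{Y} holds with $\lambda^{IJ}=\delta^{IJ}$, so \eqref{bh} solves \eqref{action} with
\be\label{hedgehog}
\Phi^I=r\,(\sin\theta\cos\varphi,\ \sin\theta\sin\varphi,\ \cos\theta)\,.
\ee
This field is invariant under combined spatial and internal rotations. It is smooth at
all horizons, and $|\Phi|=r$. Hedgehogs are familiar from global monopoles \cite{BV}. A
minimally coupled triplet of fixed length, together with an auxiliary three-form, was
recently used to support a different family of regular metrics \cite{Bahamonde}.

Since the scalars are smooth on the bifurcation sphere, the Iyer-Wald formula \cite{IW}
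applies directly. Differentiating \eqref{action} with respect to the curvature in the
normal plane gives
\be
S_{\rm BH}=\frac14\oint\Big[1+\sum_{m\geq2}\frac{m\,c_m\psi^{m-1}}{(2m-4)!}
\br{v^{2m-2}}\log|\Phi|\Big]\,,\qquad\psi=\frac1{r_+^2}\,.
\ee
By \eqref{rule0}, $\br{v^{2m-2}}\log|\Phi|$ equals $2\log r_++3$ for $m=2$ and
$-2(2m-5)!$ for $m\geq3$. Absorbing a constant into a length $L$, we find
\be
S_{\rm BH}=\pi r_+^2+4\pi c_2\log\frac{r_+}{L}
-\pi\sum_{m\geq3}\frac{m\,c_m}{m-2}\,r_+^{4-2m}\,.
\ee
The first two terms are the entropy found in \cite{LP}. The first law holds, because
\be
\frac{dS_{\rm BH}}{dr_+}=2\pi r_+W_\psi\,,\qquad
\frac{dM}{dr_+}=\frac{3r_+^2W-2W_\psi}{2}\,,\qquad
\frac{f'(r_+)}{4\pi}=\frac{3r_+^2W-2W_\psi}{4\pi r_+W_\psi}\,.
\ee

A divergence of $W$ at finite $\psi$ can bound the curvature. This mechanism is known
from two-dimensional dilaton gravity \cite{KMT} and from quasi-topological gravity in
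$D\geq5$ \cite{BCH}. For $\Lambda=0$ and $\alpha>0$, two examples are
\begin{align}
W&=\frac{\psi}{1-\alpha\psi}\,,&f&=1-\frac{2Mr^2}{r^3+2\alpha M}\,,\label{hayward}\\
W&=\frac{\psi}{\sqrt{1-\alpha^2\psi^2}}\,,&f&=1-\frac{2Mr^2}{\sqrt{r^6+4\alpha^2M^2}}\,.
\end{align}
The first is the Hayward metric \cite{Hayward}. In the second, both the metric and the
scalars \eqref{hedgehog} are analytic in Cartesian coordinates at $r=0$. In each case
$0<\psi<1/\alpha=\psi_*$ for all $M>0$ and $r>0$. The solution thus lies in the domain
\eqref{domain} everywhere except at the centre, to which it extends with bounded
curvature. The mass is an integration constant and does not appear in the action.

\subsection{Linear perturbations}

We now perturb \eqref{bh} and \eqref{hedgehog} without any symmetry assumption. Define
\be
T(r)=rW_\psi\,.
\ee
We assume that $T''$ has only isolated zeros. This holds on the asymptotically flat
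branch with $M\neq0$ whenever some $c_m\neq0$. Indeed $T$ is analytic in $r$, and $T''$
falls off as a non-zero multiple of $r^{2-3m}$ for the lowest such $m$.

There are no transverse traceless tensors on $S^2$. We can therefore choose a gauge in
which the spheres $\Sigma$ of constant $(t,r)$ have induced metric
$r^2e^{2\omega}d\Omega^2_{2,1}$. The Regge-Wheeler and Zerilli gauges are of this type.
To first order, the general scalar configuration is
\be
\Phi^I=r\,e^{\omega+\zeta}\big(Y^I+\xi^i\bar D_iY^I\big)\,.
\ee

From here on, tangent and normal refer to $\Sigma$ in the perturbed metric, and $v$ is
built from the perturbed fields. Write $\cR=\cR_0+\delta\cR$, where $\cR_0$ is
\eqref{R0} with the background coefficients $\psi$ and \eqref{static}. The rule
\eqref{rule} is purely algebraic, so $\cR_0$ alone again gives zero in the field
equations. At order $m$, what remains is $m\cR_0^{m-1}\delta\cR$. Its terms have
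$q\leq2$, except possibly those from the part $\delta\cR_\parallel$ of $\delta\cR$ that
has no normal indices.

This part follows from Gauss's equations. Let $\kappa_a$ be the second fundamental form
of $\Sigma$ and $D$ its intrinsic connection. Then
$\sR_\parallel=\sR_\Sigma-\kappa^a\kappa_a$ and
$(\nabla\nabla\Phi^I)_\parallel=DD\Phi^I+\kappa^a\nabla_a\Phi^I$, so that
\be
\cR_\parallel=\cR_\Sigma-Z^aZ_a\,,\qquad Z_a=\kappa_a+\nabla_a\Phi^I\partial_I\,,
\ee
where $\cR_\Sigma$ is the operator \eqref{cR} intrinsic to $\Sigma$. In an orthonormal
normal frame, $Z_a=z_av+\delta Z_a$ with $z_a$ the background value of $\nabla_ar/r$.
Hence
\be\label{dpar}
\delta\cR_\parallel=\cR_\Sigma-\frac{v^2}{r^2}-2v\,z^a\delta Z_a\,.
\ee

Consider the scalar equation first. All its terms have $s>0$, so those with $q\leq2$
vanish. They include the last two terms of \eqref{dpar}, whose explicit factors of $v$
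count towards $j$. Only $\cR_\Sigma$ survives. It has $q=3$, and by \eqref{rule0} each
$v^j$ in $\cR_0^{m-1}$ is replaced by $(-1)_j=(-1)^jj!$. This gives
\be\label{dEs}
\delta\cE_I=C\,\br{\cR_\Sigma}\partial_I\log|\Phi|\,,
\ee
where
\begin{align}
C&=\sum_{m\geq2}m(m-1)c_m\Big[\big((4m-6)(\psi-\tr K)+R_2\big)\psi^{m-2}
+4(m-2)\psi^{m-3}\det K\Big]\nonumber\\
&=W_{\psi\psi}(R_2+2\psi-2\tr K)+4W_{\psi\psi\psi}\det(K-\psi)=rT''\,.\label{C}
\end{align}
The last step uses \eqref{static}.

By \eqref{var} with $p=2$ and $m=1$, the factor multiplying $C$ in \eqref{dEs} is the
Euler-Lagrange expression of a Lagrangian on $\Sigma$. With $\Phi^I=e^\phi n^I$ and
$|n|=1$, this Lagrangian is
\be
\br{\cR_\Sigma}\log|\Phi|\simeq\phi R_\Sigma-(D\phi)^2+e^{-2\phi}+Dn^I\cdot Dn^I\,.
\ee
Its equations are the Liouville equation $R_\Sigma+2D^2\phi=2e^{-2\phi}$ and the
harmonic map equation $D^2n^I+|Dn|^2n^I=0$. The factor $re^\omega$ drops out of both by
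conformal covariance, and they linearize to
\be
(\bar D^2+2)\,\zeta=0\,,\qquad(\bar D^2+1)\,\xi_i=0\,.
\ee
On scalar and vector harmonics of degree $\ell$ respectively, both operators have
eigenvalue $-(\ell-1)(\ell+2)$. For $\ell\geq2$, the scalar equations are therefore
equivalent to
\be
\zeta=0\,,\qquad\xi_i=0\,.
\ee

We turn to the metric equation, now with $\Phi^I=re^\omega Y^I$. The conformal
transformation of the connection on $\Sigma$, together with \eqref{Y}, gives to first
order
\begin{align}
\sR_\Sigma&=r^{-2}e^{-2\omega}\gamma^2-2\gamma\,DD\omega\,,\nonumber\\
DD\Phi^I&=\big(DD\omega-r^{-2}e^{-2\omega}\gamma\big)\Phi^I
+\gamma\,D\omega\cdot D\Phi^I\,,\\
\delta^{IJ}-D\Phi^I\cdot D\Phi^J&=r^{-2}e^{-2\omega}\Phi^I\Phi^J
-2\Phi^{(I}D\omega\cdot D\Phi^{J)}\,.\nonumber
\end{align}
These combine into
$\cR_\Sigma=r^{-2}e^{-2\omega}v^2-2v\,(DD\omega+D\omega\cdot D\Phi^I\partial_I)$. The
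whole of \eqref{dpar} now contains a factor $v$:
\be\label{sigma}
\delta\cR_\parallel=v\,(\sigma+\sigma^I\partial_I)\,,\qquad
\sigma=-\frac{2\omega}{r^2}\gamma-2DD\omega-2z^a(\kappa_a-z_a\gamma)\,,
\ee
with coefficients $\sigma^I$ that we shall not need. Thus every term in the linearized
metric equation can be written with $q\leq2$, and \eqref{rule} removes all terms that
contain $\partial_I$. Let $\delta\sR$ be the part of $\delta\cR$ without $\partial_I$,
which depends only on the metric. We obtain
\be\label{dEg}
\delta\cE^\mu{}_\nu\tau^\nu{}_\mu=-\frac12\Big[\frac Tr\br{\delta\sR\,\tau}_1
+T'\br{\delta\sR\,\tau}_2+rT''\br{\sigma\tau}_2\Big]\,,
\ee
where a subscript selects the terms with that number of upper tangent indices.

The three coefficients arise as follows. In the first term both normal directions are
used up, so only $\psi^{m-1}v^{2m-2}$ in $\cR_0^{m-1}$ contributes, and the sum over $m$
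is $W_\psi=T/r$. In the second, one factor of $K$ is allowed, and the sum is
$W_\psi+W_{\psi\psi}(\tr K-2\psi)=T'$. In the third, the extra $v$ in \eqref{sigma} gives
$(d-2)_{j+1}/(d-2)\rightarrow(-1)_j$, which is again the sum \eqref{C}.

The same calculation applies to Lovelock gravity in $D=d+2$ dimensions, with $\gamma$ in
place of $v$. In this gauge, the Gauss equation and the conformal transformation law give
$\delta\sR_\parallel=\gamma\sigma$ with the same $\sigma$ for every $d$. Hence
\eqref{dEg} is the naive limit of the linearized Lovelock tensor. It agrees with
eq.~(3.7) of Takahashi and Soda \cite{TS}, whose apparent pole at $d=2$ cancels when
$\delta\sR_\parallel=\gamma\sigma$. The finiteness of this limit, and the absence of the
Weyl tensor of the sphere from it, were noted in \cite{KZ}. We have shown that
\emph{for $\ell\geq2$, the linearized solutions of the triplet theory are exactly those
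of the naive limit, with $\delta\Phi^I=\omega\Phi^I$.}

We can therefore use the known reduction of these equations \cite{TS}, in the $D=4$ form
given in eqs.~(3.10)--(3.13) of \cite{KZ}. For $T,T'>0$, the axial and polar sectors each
reduce to $(\partial_t^2-\partial_*^2+V)\Psi=0$, with $\partial_*=f\partial_r$ and
\be
V_{\rm axial}=\frac{\mu fT'}{rT}+r\sqrt{T'}\,\partial_*^2\frac1{r\sqrt{T'}}\,,\qquad
V_{\rm polar}=\frac{\ell(\ell+1)fP'}{rP}+\frac Pr\,\partial_*^2\frac rP\,.
\ee
Here $\mu=(\ell-1)(\ell+2)$ and $P=(\mu T+6M)/\sqrt{T'}$, where we used
$r^3\psi'=-6M/T$. The gravitational quasinormal modes of the naive limit \cite{KZin} are
thus those of the covariant theory \eqref{action}.

Stability follows by the $S$-deformation method \cite{IK}. For any $h>0$, the operator
$-\partial_*^2+h^{-1}(\partial_*^2h)$ equals $A^\dagger A$ with
$A=\partial_*-\partial_*\log h$. There are therefore no exponentially growing
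normalizable modes if $T$, $T'$ and $P'$ are positive outside the horizon. Take
$\Lambda=0$, $c_m\geq0$ and $M>0$, on the asymptotically flat branch. Outside the horizon
$0<r^2\psi\leq1$, so $2M=r^3W\leq r^3\psi W_\psi\leq T$. Since $\mu\geq4$, for $T'>0$ we have
\be
\frac{P'}{P}=\frac{\mu T'}{\mu T+6M}-\frac{T''}{2T'}\geq\frac{4T'}{7T}-\frac{T''}{2T'}\,.
\ee
A sufficient condition for mode stability at all $\ell\geq2$ is thus
\be\label{stable}
T'>0\quad\text{and}\quad8T'^2>7TT''\qquad\text{for }r\geq r_+\,.
\ee

Now $T/r$ is an analytic function of $2M/r^3$ that equals $1$ at zero, and
$2M/r^3\leq W(r_+^{-2})$. As $r_+\rightarrow\infty$, it follows that $T'\rightarrow1$ and
$TT''\rightarrow0$ uniformly in the exterior. So \eqref{stable} holds for all sufficiently
large black holes. This includes the Gauss-Bonnet metric of \cite{LP}, which is unstable
when supported by the radial scalar \cite{Tsujikawa}. For the Hayward metric
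\eqref{hayward}, with $y=2\alpha M/r^3$,
\be
T=r(1+y)^2\,,\qquad T'=(1+y)(1-5y)\,,\qquad rT''=12y+30y^2\,.
\ee
The second inequality in \eqref{stable} becomes $8-164y-10y^2>0$, and both hold for
$y\leq1/21$. Since $y\leq\alpha/(r_+^2-\alpha)$ outside the horizon, it suffices that
$r_+^2\geq22\alpha$.

\section{Conclusions}

We wrote the Kaluza-Klein $D\rightarrow4$ limit of Lovelock gravity as a differential
operator acting on $\log\Phi$. In this form one sees that the theory contains the
spherical and hyperbolic black holes of the naive limit at every order, with a scalar
that depends on the horizon coordinates. The same form gives an $O(3)$ theory with
second-order equations, in which the spherical black holes have smooth scalars and finite
entropy. That theory reproduces all spherically symmetric solutions of the naive limit,
as well as the $\ell\geq2$ perturbations of its asymptotically flat black holes.

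The background result extends to any $p\geq3$, with $N=p-1$ scalars and the orders
$2m\geq p$. One only replaces $(2-q)_j$ by $(p-2-q)_j$, which vanishes for $q\leq1$ and
$q+j\geq2m-1$.

Several questions remain open. We have not classified the solutions with scalars other
than \eqref{ansatz}. The action is undefined at $\Phi=0$, so at a regular centre the
solutions are defined by continuity. The stability result concerns only $\ell\geq2$ and
the exterior of large black holes. The instabilities found in \cite{KZ} at strong
coupling are inherited as well, and $T'<0$ in the Hayward core. Finally, the linearized
scalar equation \eqref{dEs} has no time derivatives and leaves the $\ell=1$ components of
$\zeta$ and $\xi_i$ free. This suggests that the scalars are strongly coupled, as in the
single-field theory \cite{Kobayashi,BHJ}. A Hamiltonian analysis of \eqref{action} is
needed to decide this.

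\end{document}
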